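\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qb}{\overline{\Q}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[Diagonal quartic surfaces with Picard number one]{Diagonal quartic surfaces with Picard number one and infinitely many rational points: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{diagonal quartic surface, Picard number, twist, rational points}
\subjclass[2020]{Primary: 11G35, Secondary: 11D25, 14C22, 14G05}

\begin{abstract}
This note gives a short proof of a theorem of Bremner, Choudhry and Ulas: infinitely many diagonal quartic surfaces over $\Q$ have Picard number one and infinitely many rational points. The points come from a congruence modulo $5$, and the Picard number from the action of a single Galois automorphism. The surfaces obtained are pairwise non-isomorphic over $\Q$.
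\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A K3 surface can have infinitely many rational points even when its Picard group is as small as possible. Van Luijk \cite{vL} showed this for quartic surfaces of geometric Picard number one. For a diagonal quartic
\[
ax^4+by^4+cz^4+dw^4=0,\qquad a,b,c,d\in\Z\setminus\{0\},
\]
the geometric Picard number is always $20$, and the corresponding question concerns the Picard group over $\Q$. The \emph{Picard number} will mean the rank of this group, unless another ground field is named. The best known diagonal quartics with many rational points are the surface $x^4+y^4+z^4=w^4$ of Elkies \cite{Elk} and the surfaces with $abcd$ a square treated by Logan, McKinnon and van Luijk \cite{LMvL}. All of these have Picard number greater than one.

Bremner, Choudhry and Ulas \cite[Theorem 3.2]{BCU} proved that infinitely many diagonal quartics have Picard number one and infinitely many rational points. They find a plane section of geometric genus one, pass to a Weierstrass model over a function field, and obtain a point of infinite order by computation. For the Picard number they rely on the tables of Pinch and Swinnerton-Dyer \cite{PSD}, which come from an analysis of the Galois action on the geometric Picard group; see also Bright \cite{Bri}.

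We keep the surfaces and the plane section of \cite[Example 3.1]{BCU}, and replace both verifications by arguments of a few lines. No Weierstrass model or addition formula is needed, and in place of the tables we use only the finite generation of the geometric Picard group. The principles involved are standard. One is that torsion points stay distinct modulo an odd prime of good reduction. The other is that twisting a variety changes the Galois action on its divisor classes by automorphisms; Sch\"utt \cite{Sch}, for instance, rescales monomials to prescribe Galois actions on the Picard groups of Delsarte surfaces.

Section \ref{points} produces the rational points. Section \ref{picard} determines the Picard number and completes the proof of the main result, Theorem \ref{main}. The last section, on which the proof does not depend, says exactly which members of the one-parameter family of \cite{BCU} have Picard number one.

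\section{Construction of the points}\label{points}

For $d\in\Q^{*}$ consider the smooth surface
\[
S_d:\; x^4+y^4-2z^4=2dw^4 .
\]
Since $(T-1)^4+(T+1)^4-2T^4=2(6T^2+1)$, the map $(T,W)\mapsto(T-1:T+1:T:W)$ embeds the affine curve
\[
C_d:\; 6T^2=dW^4-1
\]
in $S_d$. This is the curve used in \cite{BCU}.

Take $d=150n^2+1$, with $n$ a positive integer. Then $C_d$ contains the points
\[
O=(5n,1),\qquad P=(-5n,1).
\]
Modulo $5$ its equation is $T^2=W^4-1$, and the quartic on the right has distinct roots. So the smooth projective model of $C_d$, with origin $O$, is an elliptic curve with good reduction at $5$. The point $P$ differs from $O$ but has the same reduction. For an elliptic curve over $\Q$, reduction at an odd prime of good reduction is injective on rational torsion points \cite[Theorem VII.3.4]{Sil}. Hence $P$ has infinite order, which proves the following.

\begin{thm}\label{inf}
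If $d=150n^2+1$ with $n$ a positive integer, then $S_d(\Q)$ is infinite.
\end{thm}

\section{The Picard number}\label{picard}

Let $S$ be a smooth quartic surface over a number field. We write $\overline S$ for its base change to $\Qb$, $H$ for a plane section, and $\sim$ for linear equivalence on $\overline S$. Recall that $\Pic\overline S$ is finitely generated and that $\Pic S\to\Pic\overline S$ is injective \cite[Chapters 1 and 17]{Huy}. In particular, there is a number field $K$ such that
\begin{equation}\label{large}
\text{$\Pic\overline{S}_1$ is generated by the classes of divisors defined over $K$.}
\end{equation}
Any larger number field has the same property.

\begin{thm}\label{twist}
Suppose that $K$ satisfies \eqref{large} and that $d\in\Q^{*}$ is not a square in $K$. Then $S_d$ has Picard number one over $K$, and hence over $\Q$.
\end{thm}

\begin{proof}
Let $\delta^4=d$. As $\delta^2\notin K$, some $\tau\in\Gal(\Qb/K)$ sends $\delta^2$ to $-\delta^2$. Thus $\tau\delta=i\delta$, where $i^2=-1$. Define
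\begin{align*}
\varphi&:\overline S_d\to\overline S_1, & (x:y:z:w)&\mapsto(x:y:z:\delta w),\\
\sigma&:\overline S_1\to\overline S_1, & (x:y:z:w)&\mapsto(x:y:z:iw),\\
\pi&:\overline S_1\to\PP^2, & (x:y:z:w)&\mapsto(x:y:z).
\end{align*}
Here $\varphi$ is an isomorphism, $\pi$ is the quotient by $\langle\sigma\rangle$, and $\tau\varphi=\sigma\varphi\tau$ on $\Qb$-points.

Let $D$ be a divisor on $S_d$ defined over $K$, and put $E=\varphi(D)$. From $\tau D=D$ we get $\tau E=\sigma E$, while \eqref{large} gives $\tau E\sim E$. So $\sigma E\sim E$, and
\[
4E\;\sim\;E+\sigma E+\sigma^2E+\sigma^3E\;=\;\pi^{*}\pi_{*}E\;\sim\; mH,
\]
where $m$ is the degree of the divisor $\pi_{*}E$ on $\PP^2$. Since $\varphi$ is linear, $4D\sim mH$ as well. The Picard group of $S_d$ over $K$ therefore has rank one.
\end{proof}

It remains to choose $n$ so that both theorems apply.

\begin{thm}\label{main}
There are infinitely many diagonal quartic surfaces over $\Q$, pairwise non-isomorphic over $\Q$, each with Picard number one and infinitely many rational points. They may be taken of the form
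\[
x^4+y^4-2z^4-2(150n^2+1)w^4=0,\qquad n\text{ odd},
\]
and the product of the coefficients is then not a square.
\end{thm}

\begin{proof}
Given finitely many such surfaces $V_1,\dots,V_r$, with $r\geq0$, we construct another. Each $\overline V_j$ contains a line, for example a component of its section by $x^4+y^4=0$. Choose a number field $K$ that satisfies \eqref{large} and over which each $V_j$ contains a line. A line on a smooth quartic has self-intersection $-2$, whereas $H^2=4$, so each $V_j$ has Picard number at least two over $K$.

Let $n$ be the product of the odd primes that ramify in $K$, and let $d=150n^2+1$. Since $d\equiv3\pmod 4$, some odd prime $p$ divides $d$ to an odd power. In particular the product $4d$ of the coefficients is not a square. The prime $p$ ramifies in $\Q(\sqrt d)$, but not in $K$, because $p\nmid n$. Hence $d$ is not a square in $K$.

By Theorems \ref{inf} and \ref{twist}, the surface $S_d$ has infinitely many rational points, and has Picard number one over both $\Q$ and $K$. Its Picard number over $K$ distinguishes it from every $V_j$.
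\end{proof}

\section{Final remarks}\label{final}

The proof above never requires us to name the field $K$. Doing so gives an explicit result for the whole family $S_d$, $d=1+6u^2$, of \cite{BCU}.

The geometric Picard group of the Fermat quartic surface is generated by its $48$ lines \cite[Theorem 1.1]{SSvL}, a result due to Mizukami, and these lines are defined over $\Q(i,\sqrt2)$. The surface $S_1$ becomes the Fermat quartic after $z$ and $w$ are rescaled by a fourth root of $-2$. Thus $K=\Q(i,\sqrt[4]{2})$ satisfies \eqref{large}. Its quadratic subfields are $\Q(i)$ and $\Q(\sqrt{\pm2})$.

For $u\in\Q$, the number $d=1+6u^2$ is positive. It is not twice a square, since every integer solution of $s^2+6t^2=2r^2$ has $r,s,t$ all divisible by $3$. So Theorem \ref{twist} applies whenever $d$ is not a square in $\Q$. Suppose instead that $d$ is a square. Squaring the coordinates gives a finite map from $S_d$ onto a smooth quadric, which has a rational point and square discriminant. The two lines through that point are then defined over $\Q$, and they pull back to independent classes on $S_d$.

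Theorem \ref{inf} also extends to every rational $u\neq0$. The map $(T,W)\mapsto(6dW^2,36dWT)$ sends $C_d$ to the curve $Y^2=X^3-36dX$, and sends $(\pm u,1)$ to $\pm R$, where $R=(6d,36du)$. On a curve $Y^2=X^3+AX$ with $A$ a negative rational number, every rational torsion point has order at most two \cite[Proposition X.6.1(a)]{Sil}. As $36du\neq0$, the point $R$ has infinite order. The difference of $(u,1)$ and $(-u,1)$ maps to $2R$, so it too has infinite order. We arrive at the following.

\begin{thm}\label{family}
For every $u\in\Q^{*}$, the surface
\[
x^4+y^4-2z^4-2(1+6u^2)w^4=0
\]
has infinitely many rational points. Its Picard number is one if and only if $1+6u^2$ is not a square in $\Q$.
\end{thm}

\begin{exam}
Taking $u=5n$ shows that the surface in Theorem \ref{main} has Picard number one for every odd $n$. For $n=1$ it is $x^4+y^4=2z^4+302w^4$, and $O$ gives the point $(4:6:5:1)$.
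\end{exam}

\begin{rem}
As in \cite[Section 3]{BCU}, the points constructed on each surface lie on a single curve. The argument does not show that the rational points are Zariski dense.
\end{rem}

\end{document}
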